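\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\begin{document}
\title{Dendritic Instabilities of Uniformly Charged Polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a self-attracting chain of $N$ monomers on the cubic lattice, carrying $Q$ equal charges at regular intervals. Such a polymer is believed to be compact up to the Rayleigh charge $Q\propto N^{1/2}$, and to form a necklace of charged beads beyond it. We prove that its ground state behaves differently. For $N^{1/3}\ln N\le Q\le N/\ln^2N$, the energy cost of the charges is, within constant factors, the smallest of $Q^2/N^{1/3}$, $Q^{5/4}$, and $Q^{5/7}N^{2/7}$. The Rayleigh threshold is replaced by two others. Beyond $Q\approx N^{4/9}$ the globule stays intact but expels its charges to a distance $Q^{3/4}$, on a branched {\it dendrite} of hairpins. It breaks up only at $Q\approx N^{8/15}$, into beads of $(N/Q)^{15/7}$ monomers in place of the $(N/Q)^2$ of the necklace model.
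\end{abstract}
\maketitle

\section{Introduction}\label{secintro}

A flexible polymer in a poor solvent collapses to a globule, held together by surface tension. When some of its monomers are ionized, their repulsion competes with this tension, as in the charged drop studied by Rayleigh~\cite{Ray}. Kantor and Kardar (KK)~\cite{KK} used this analogy to interpret their simulations of polyampholytes. They concluded that a chain of $N$ monomers is compact until its net charge $Q$ reaches a value of order $N^{1/2}$. If the charge is spread uniformly along the backbone, they argued, the chain then turns into a {\it necklace} of about $Q^2/N$ charged beads joined by strings.

Dobrynin, Rubinstein and Obukhov~\cite{DRO} developed this picture into a scaling theory of polyelectrolytes in poor solvents. It is supported by variational calculations~\cite{Mig} and by simulations~\cite{LH}, and is now the standard description~\cite{DR}. Later refinements for chains with charges of both signs let the strings carry the excess charge, by exploiting fluctuations or blocks in the sequence~\cite{WK,Wu}. The rigorous results known to us concern other systems. For a uniformly charged {\it fluid}, the energy scaling~\cite{KM} and, recently, the exact minimizers~\cite{CG} are known. For a Coulomb-repelling Brownian path without attraction, the size is known up to logarithms~\cite{LM}.

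The fluid analogy assumes that a charge cannot move away without taking along its share of the mass. If this assumption is dropped the outcome is very different: a conducting drop has no minimizing shape at all~\cite{GNR}, and KK noted that {\it annealed} charges, free to slide along the chain, escape into a thin finger. It may seem that quenched, evenly spaced charges have no such option. However, near the Rayleigh limit successive charges are $N^{1/2}$ monomers apart, while the globule is only $N^{1/3}$ across. Each charge can therefore leave on its own hairpin, and the hairpins can save surface by traveling in bundles.

We show that this mechanism controls the ground state of the usual lattice model. We obtain upper and lower bounds on the energy which agree up to constant factors, the lower ones making no assumption about the shape. For $N^{1/2}\le Q\le N^{1-\epsilon}$ the cost of the charges is smaller than in the necklace by a power of $N$. The bounds also locate two thresholds, $Q\approx N^{4/9}$ and $Q\approx N^{8/15}$, and determine where the charge and the mass reside in every ground state. Our results concern long chains at zero or very low temperature, with charges of one sign.

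The model, a heuristic argument, and the precise results are given in Section~\ref{secgen}. In Section~\ref{secdend} we construct a globule with a dendrite, leaving the folding of its interior to Appendix~\ref{appfill}. Section~\ref{secsingle} shows that no conformation does better as long as $Q\le N^{8/15}$. Larger charges are treated in Section~\ref{secbeyond}, with the help of an inequality derived in Appendix~\ref{apptied}. Section~\ref{seclimits} discusses what remains of the necklace picture.

\section{Polyelectrolyte Phenomenology}\label{secgen}

The polymer is a self-avoiding walk ${\bf r}_1,\dots,{\bf r}_N$ with unit steps on $\mathbb Z^3$. We set $P=N/Q$, and place unit charges on the monomers $c_k=\lfloor kP\rfloor$, $k=1,\dots,Q$. The other monomers are neutral. The energy is
\begin{equation}
H=\gamma S+U,\qquad U=\sum_{k<l}\frac1{|{\bf r}_{c_k}-{\bf r}_{c_l}|},
\end{equation}
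where $\gamma>0$ is arbitrary and $S$ is the number of {\it exposed faces}, i.e.\ of pairs of neighboring sites exactly one of which is occupied. Since $S=4N+2-2n_c$, with $n_c$ the number of non-bonded contacts, the first term is the usual nearest neighbor attraction. With $R=N^{1/3}$, we shall see that the smallest value of $S$ lies between $6R^2$ and $6R^2+O(R)$. We thus measure the cost of the charges by
\begin{equation}
\Delta=H-6\gamma R^2=\gamma\delta+U,\qquad \delta=S-6R^2\ge0 .
\end{equation}
Throughout, we assume that
\begin{equation}\label{range}
N^{1/3}\ln N\le Q\le N/\ln^2N ,
\end{equation}
and that $N$ exceeds a constant depending on $\gamma$. The symbols $O(\cdot)$, $\lesssim$ and $\asymp$ hide constants that depend only on $\gamma$. A {\it run} is a set of consecutive monomers; a run of $m$ monomers holds at most $1+m/P$ charges.

The drop analogy gives $\Delta\approx Q^2/R$ for $Q<N^{1/2}$. For larger $Q$ it gives beads of $P^2$ monomers, and~\cite{KK,DRO}
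\begin{equation}\label{necklace}
\Delta_{\rm necklace}\approx Q^{2/3}N^{1/3}.
\end{equation}
The following rough estimate suggests a cheaper alternative. A tight bundle of $Q$ hairpins of length $L$ has width $\sqrt Q$, and if the charges are moved out on it,
\begin{equation}\label{heur}
\Delta\approx \sqrt Q\,L+Q^2/L .
\end{equation}
The optimum is $L\approx Q^{3/4}$, with $\Delta\approx Q^{5/4}$. This is below $Q^2/R$ for $Q>N^{4/9}$, and becomes comparable to the surface energy of the globule only at $Q\approx N^{8/15}$. A straight bundle has in fact an extra logarithm in its Coulomb energy, which we shall remove by branching. The rest of the paper turns these estimates into the following statements.

\medskip\noindent{\bf Theorem 1.} {\it The ground state has $\Delta\asymp\E$, where}
\begin{equation}\label{main}
\E=\begin{cases}
Q^2/N^{1/3}, & Q\le N^{4/9},\\
Q^{5/4}, & N^{4/9}\le Q\le N^{8/15},\\
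Q^{5/7}N^{2/7}=QP^{2/7}, & Q\ge N^{8/15}.
\end{cases}
\end{equation}

For a box $K$, let $K_d$ denote $K$ enlarged by $d$ layers on each side.

\medskip\noindent{\bf Theorem 2.} {\it There is $\epsilon_0=\epsilon_0(\gamma)>0$ such that every ground state has these properties.

(a) If $Q\le\epsilon_0N^{8/15}$, then $\delta\lesssim\E$, and there is a box $K$ with sides at most $10R$ outside which lies a fraction $\lesssim \E/R^2\le(Q/N^{8/15})^{5/4}$ of the monomers.

(b) If $Q\le N^{4/9}$, the fraction of the charges outside $K_{\lceil R\rceil}$ is $\lesssim(Q/N^{4/9})^3$.

(c) Let $N^{4/9}\le Q\le\epsilon_0N^{8/15}$, $L=Q^{3/4}$, and let $d\ge1$ be an integer. Any cube of side $d$ holds a fraction $\lesssim(d/L)^{1/2}$ of the charges, while the fraction outside $K_d$ is $\lesssim(L/d)^2+\E/R^2$. If $d\le L/2$ and $\lambda\ge1$, the fraction within distance $d$ of any connected network of curves of length at most $\lambda L$ is $\lesssim[\lambda/\ln(L/d)]^{1/2}$.

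(d) Let $Q\ge N^{8/15}$. If the lattice is tiled by cubes of side $b$, the fraction of the monomers in cubes that are at most half occupied is $\lesssim b/P^{5/7}$. If it is tiled by cubes of side $\lceil P^{6/7}\rceil$, the fraction in cubes that hold more than $\lambda^3P^{15/7}$ monomers is $\lesssim\lambda^{-1/2}$, for all $\lambda\ge1$.}

\medskip
Thus for $N^{4/9}\ll Q\ll N^{8/15}$ nearly all the mass forms one globule, whose surface is to leading order that of a cube. Nearly all the charge lies outside it, at a distance of order $Q^{3/4}$. By the last part of (c), the charge cannot be carried by any fixed number of thin fingers of this length. This regime contains $Q=AN^{1/2}$ for {\it every} constant $A$, where $\Delta\asymp N^{5/8}$ and not $N^{2/3}$. Part (d) says that for larger $Q$ a typical monomer belongs to a dense lump of size $P^{5/7}$, and that the much larger surrounding cube contains only a comparable amount of matter.

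\section{Construction of a Dendrite}\label{secdend}

For $Q\le N^{4/9}$ a plain globule suffices. Let the chain fill a cube of side $\lceil R\rceil$ row by row and layer by layer, so that $S\le6R^2+O(R)$. A cube of side $r$ meets at most $r$ layers, and in each of them it lies within a run of at most $r\lceil R\rceil$ monomers. It therefore holds $O(r+r^2R/P)$ charges. Summing over dyadic $r$ up to order $R$, the potential at any charge is $O(\ln R+Q/R)$. By Eq.~(\ref{range}), $\Delta\lesssim Q^2/R$.

For larger $Q$ we use the following building block. Take $q$ consecutive charges, renumber their positions $c_1,\dots,c_q$, and let $c_0$ be the position of the preceding charge (or $0$). In this Section and in Appendix~\ref{appfill}, $R$ stands for $(qP)^{1/3}$, and $L=q^{3/4}$.

\medskip\noindent{\bf Proposition.} {\it Let $P$ be large and $P^{4/5}\le q\le P^{8/7}$. There are integers $1\le\alpha,\beta\le5L$ and a self-avoiding conformation of the monomers $c_0+\alpha,\dots,c_q+\beta$, called a unit, such that:

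(i) $S\le6R^2+O(q^{5/4})$ and $U=O(q^{5/4})$.

(ii) Its diameter is $O(L)$, and both ends lie in the plane $z=0$. The half-lines leaving the first end in the direction $-x$, and the last end in the direction $+x$, are empty.

(iii) All its charges have $z\ge L/2$.}

\medskip
We set $w=\lceil\sqrt q\rceil$. The hypothesis says that $q^{5/8}\le R\le L$, and it implies
\begin{equation}\label{scales}
w\ll R\le L\ll P,\qquad R\le w^2,\qquad Rw\le Lw\asymp q^{5/4}.
\end{equation}
Charge number $k$ is given the label $(i,t)$, where $k=tw+i+1$ and $0\le i,t<w$. For any integers $i,t$, the {\it tile} $(i,t)$ is the set of eight points $4i\le x\le4i+3$, $2t\le y\le2t+1$.

The unit is organized around a {\it spine} in the plane $z=0$. The spine starts at the origin, follows the row $y=0$ up to $x=4w-1$, returns along $y=1$, sets out again along $y=2$, and so on. It stops at the site $(4i+3,2t,0)$, where $(i,t)$ is the last label. For each label, two successive steps of the spine are replaced by detours. The step from $(4i,2t,0)$ to $(4i+1,2t,0)$ is replaced by a path in $z<0$, which fills one {\it cell} of the globule. The next step, to $(4i+2,2t,0)$, is replaced by a {\it hairpin} in $z>0$.

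To lay out the hairpins, choose $m$ with $2^{m-1}<w\le2^m$, and write the labels in binary form,
\[
i=\sum_{j=1}^mi_j2^{m-j},\qquad t=\sum_{j=1}^mt_j2^{m-j}.
\]
Let $d_j=\lfloor L/3^j\rfloor$ and $h=1+2\sum_jd_j$, so that $2L/3-1\le h\le L+1$. In each layer $z=1,\dots,h$, hairpin $(i,t)$ occupies the tile $(i,t)$ translated by
\begin{equation}\label{shift}
\Big(\sum_ji_js_j(z),\ \sum_jt_js'_j(z)\Big).
\end{equation}
All $s_j$ and $s'_j$ vanish at $z=1$, and from each layer to the next exactly one of them increases by one. First $s_1$ rises to $d_1$, then $s_1'$ to $d_1$, then $s_2$ to $d_2$, and so on. The steps in which $s_j$ or $s_j'$ rises form {\it stage} $j$.

These tubes do not collide. Suppose that $i<i'$ first differ at digit $j$. The $x$ coordinates of the two tiles then differ by at least $4+s_j-\sum_{l>j}s_l$. The last sum vanishes until $s_j=d_j$, and never exceeds $d_j/2$, since $d_{l+1}\le d_l/3$. The difference is thus at least $4$ in every layer, and at least $4+d_j/2$ in layer $h$. The same holds for $t$ and $y$, with $4$ replaced by $2$.

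Each tube can be filled by the chain. A tile consists of two $2\times2$ squares. A strand entering a square can cover it by going round in either direction, and so can finish at either neighbor of its entry site. One of these two neighbors lies on any prescribed side of the square. The strand can therefore always finish directly below the next square, which is displaced by at most one step. We grow one strand from $(4i+1,2t,1)$ through the left squares, and another from $(4i+2,2t,1)$ through the right ones. They are joined by a path of 2 to 5 sites in layer $h+1$, above the last tile. The first site of this path is monomer $4h+1$ of the hairpin, and is called its {\it tip}.

Appendix~\ref{appfill} shows that the cells can be chosen so that:
\begin{itemize}
\item their union has diameter $O(R)$ and at most $6R^2+O(Rw)$ exposed faces;
\item each charge precedes the tip of its hairpin by at most 7 monomers;
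\item $1\le\alpha,\beta\le5L$.
\end{itemize}
Properties (ii) and (iii) are then evident, and it remains to estimate the energy of the hairpins.

During stage $j$, all hairpins that share the first $j$ digits of both $i$ and $t$ move as one rigid bundle. There are at most $4^j$ bundles. The cross section of each is a rectangle, possibly with one incomplete row, of perimeter $O(2^{m-j})$. This also bounds the number of horizontal faces exposed by a unit displacement. The two ends of the tubes, and the spine, add $O(q)$ faces. Hence
\begin{equation}\label{dendS}
S_{\rm hairpins}\lesssim q+\sum_j4^j\,2^{m-j}d_j\lesssim q+wL\sum_j(2/3)^j\lesssim q^{5/4}.
\end{equation}
For a given charge, at most $4^{m-j+1}$ others have labels that first differ from its own at digit $j$. Their distance from it is at least $\max(1,d_j/2-O(1))\gtrsim L/3^j$. Hence
\begin{equation}\label{dendU}
U\lesssim q\sum_j4^{m-j}\,\frac{3^j}{L}\lesssim\frac{q^2}{L}\sum_j(3/4)^j\lesssim q^{5/4}.
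\end{equation}
Since the surface of a union is at most the sum of the surfaces, this proves the Proposition.

The tips approximate a Cantor set of dimension $\ln4/\ln3$. The first series converges because this dimension is less than two, and the second because it is greater than one. A cost per unit length that is a concave power of the load, here its square root, is the defining feature of branched transport~\cite{Xia}. A similar competition between branching and a field energy arises in type-I superconductors~\cite{DGR}.

For $N^{4/9}\le Q\le N^{8/15}$ the Proposition applies with $q=Q$. We attach the first $\alpha-1$ monomers as a straight tail, and delete the $\beta$ surplus monomers at the other end. This changes $S$ by $O(L)$, and gives $\Delta\lesssim Q^{5/4}$.

\section{Bounds for a Single Drop}\label{secsingle}

We now examine an arbitrary conformation, with $R=N^{1/3}$ again. Let $a_z$ be the number of monomers in layer $z$, and $a_*$ its maximum. A planar set of $a$ sites that meets $p$ rows and $p'$ columns has perimeter at least $2p+2p'\ge4\sqrt a$. There are also at least $|a_{z+1}-a_z|$ exposed faces between layers $z$ and $z+1$. Adding these contributions and using $\sum_z a_z=N$,
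\begin{equation}\label{slice}
\delta\ge\Big[2a_*+\frac{4N}{\sqrt{a_*}}-6R^2\Big]
+\Big[\sum_z|a_{z+1}-a_z|-2a_*\Big]
+4\sum_z\sqrt{a_z}\Big(1-\sqrt{a_z/a_*}\Big).
\end{equation}
All three terms are non-negative, the first by the inequality of arithmetic and geometric means. In particular $\delta\ge0$.

Suppose that $\delta\le R^2/24$. The first term then forces $0.4R^2\le a_*\le4R^2$. Let $I$ be the largest interval around a maximal layer on which $a_z>a_*/4$; it contains at most $10R$ layers. No layer outside $I$ has $a_z>a_*/2$, since the second term would then be at least $a_*/2>\delta$. As $4(1-2^{-1/2})>1$, the third term gives
\begin{equation}\label{outside}
\sum_{z\notin I}\sqrt{a_z}\le\delta,\qquad \sum_{z\notin I}a_z\le2R\delta .
\end{equation}
Repeating this along the other two axes defines a box $K$, with sides at most $10R$, which misses at most $6R\delta$ monomers.

By Eq.~(\ref{outside}), one of the $d$ layers just above $I$ holds at most $(\delta/d)^2$ monomers. Each maximal run of monomers above that layer is bonded to a monomer in it, and each site of the layer has only one upper neighbor. There are thus at most $(\delta/d)^2$ such runs. We count the charges on these runs, and add up the six directions. The number of charges outside $K_d$ then satisfies
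\begin{equation}\label{Qout}
Q_{\rm out}(d)\le\frac{6\delta^2}{d^2}+\frac{6R\delta}{P}=\frac{6\delta^2}{d^2}+\frac{6\delta}{R^2}\,Q .
\end{equation}
For $d=1+\lfloor5\delta/\sqrt Q\rfloor$ this is at most $Q/2$. At least half of the charges then lie in $K_d$, and
\[
\Delta\gtrsim\delta+\frac{Q^2}{R+\delta/\sqrt Q}\gtrsim\min\big(Q^2/R,\ Q^{5/4}\big).
\]
If instead $\delta>R^2/24$, then $\Delta\gtrsim R^2$. Every conformation therefore obeys
\begin{equation}\label{lower1}
\Delta\gtrsim\min\big(Q^2/R,\ Q^{5/4},\ R^2\big).
\end{equation}
Together with Section~\ref{secdend}, this proves Theorem 1 for $Q\le N^{8/15}$.

In a ground state we now know that $\delta\lesssim\E$ and $U\lesssim\E$. For $Q\le\epsilon_0N^{8/15}$ with $\epsilon_0$ small, this ensures $\delta\le R^2/24$, and the box $K$ gives Theorem 2(a). Equation~(\ref{Qout}) with $d=\lceil R\rceil$ and $\delta\lesssim Q^2/R$ bounds the escaped fraction by $O(Q^3/R^4+Q^2/R^3)$. Since $Q\ge R$, this is part (b).

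With $\delta\lesssim Q^{5/4}$, the same equation gives the bound in (c) on the charge outside $K_d$. If a cube of side $d$ holds $Q'$ charges, then $Q'(Q'-1)/d\lesssim U\lesssim Q^2/L$, which is the first bound in (c). Finally, let $Q'$ charges lie within distance $d$ of a connected network of length at most $\lambda L$. For each dyadic $r$ between $d$ and $L$, they are covered by $O(\lambda L/r)$ balls of radius $2r$. By the Cauchy--Schwarz inequality, the number $n(r)$ of pairs at distance at most $4r$ satisfies $n(r)+Q\gtrsim Q'^2r/(\lambda L)$. Since $U\gtrsim\sum_rn(r)/r$,
\[
\frac{Q'^2}{\lambda L}\ln\frac Ld\lesssim U+Q\lesssim\frac{Q^2}{L},
\]
which completes (c).

\section{Beyond Single Drops}\label{secbeyond}

Now let $Q\ge N^{8/15}$, i.e.\ $Q\ge P^{8/7}$, so that $\E=QP^{2/7}\ge R^2$. The upper bound is obtained by stringing units together. Divide the charges into $M=\lceil Q/\lfloor P^{8/7}\rfloor\rceil$ consecutive groups whose sizes differ by at most one. In each group, set aside the first $\lceil P^{3/7}\rceil$ charges, and fold the remaining $q\asymp P^{8/7}$ into a unit. The monomers preceding each unit form a straight string in the direction $+x$, and the surplus monomers of the last unit are deleted. The strings have length $\asymp P^{10/7}$ and the units have diameter $O(P^{6/7})$. By (ii), the conformation is self-avoiding.

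The surface of each unit and string, and the internal Coulomb energy of each unit, are $O(P^{10/7})$. Two charges in different units, or in non-adjacent groups, are at distance $\gtrsim jP^{10/7}$, where $j$ is the difference of their group numbers. Such pairs contribute $O(P^{6/7}\ln N)$ per group. The remaining $O(P^{11/7})$ pairs per group each involve a charge on a string. They are at distance $\gtrsim P^{6/7}$, either by (iii) or because string charges are at least $P/2$ apart. Equation~(\ref{range}) gives $\ln N\le P^{1/2}$, and hence
\begin{equation}\label{upper3}
H\lesssim MP^{10/7}\asymp QP^{2/7}.
\end{equation}

The lower bound must allow hairpins from different beads to share bundles in any manner. Appendix~\ref{apptied} establishes the following inequality for an arbitrary conformation. Tile the lattice by cubes of side $\ell$, and suppose that $n_F$ of them together hold at least $\eta N$ monomers, with $0<\eta\le1$. Then, for any $W\ge\max(S,U,Q)$,
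\begin{equation}\label{key}
\eta^2Q^2\lesssim W\ell\left[n_F+\frac N{\ell^3}+\frac{W^2}{\eta Q\ell^2}\right].
\end{equation}

We also need the edge-isoperimetric inequality of Bollob\'as and Leader~\cite{BL}. If $m$ sites occupy at most half of a $D$-dimensional lattice cube of side $b$, the number $\sigma$ of exposed faces interior to the cube is at least $\min_{1\le r\le D}r\,m^{1-1/r}b^{D/r-1}$. In particular
\begin{equation}\label{iso}
\sigma\ge m^{1-1/D}.
\end{equation}
For $D=3$ this implies $m\le b\sigma$. In a tiling by cubes of side $b$, those that are at most half occupied thus hold at most $bS$ monomers in all.

Suppose that both $S$ and $U$ are at most $W=\epsilon QP^{2/7}$, with $\epsilon\le1/4$ a constant. (Note that $W\ge Q$ for large $N$.) Take $b=\lceil P^{5/7}\rceil$, so that $bS\le N/2$. At least half of the monomers then lie in cubes that are more than half occupied, of which there are at most $2N/b^3\le2QP^{-8/7}$. Each of them meets at most eight cubes of side $\ell=\lceil P^{6/7}\rceil$. Equation~(\ref{key}) with $\eta=1/2$ gives
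\[
Q^2\lesssim\epsilon\,QP^{8/7}\left[QP^{-8/7}+QP^{-11/7}+\epsilon^2QP^{-8/7}\right]\lesssim\epsilon\,Q^2 ,
\]
which is impossible for small $\epsilon$. Hence $H\gtrsim\E$ for all conformations. If $H\ge12\gamma R^2$, then $\Delta\ge H/2\gtrsim\E$. Otherwise $\E\lesssim R^2$, and Eq.~(\ref{lower1}) gives $\Delta\gtrsim R^2\gtrsim\E$. This completes the proof of Theorem 1.

In a ground state $S$ and $U$ are $O(QP^{2/7})$, so the bound $bS$ above is the first part of Theorem 2(d). For the second part, let $\eta>0$ be the fraction in question. At most $QP^{-8/7}\lambda^{-3}$ cubes hold more than $\lambda^3P^{15/7}$ monomers, and each meets at most eight cubes of side $\ell=\lceil\lambda^2P^{6/7}\rceil$. Equation~(\ref{key}) with $W\asymp QP^{2/7}$ now reads
\[
\eta^2\lesssim\frac1\lambda+\frac1{\eta\lambda^2},
\]
and therefore $\eta\lesssim\lambda^{-1/2}$.

\section{Limits of the Necklace Model}\label{seclimits}

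A necklace does reappear for $Q\gg N^{8/15}$ in the construction of Section~\ref{secbeyond}, but its beads are neutral, each having handed its charge to a dendrite. In terms of the charged fraction $f=1/P$, the cost per monomer is $f^{5/7}$ rather than the $f^{2/3}$ of Eq.~(\ref{necklace}). The bead mass is $f^{-15/7}$ rather than $f^{-2}$. These exponents are close to the accepted ones, and the two thresholds differ from $N^{1/2}$ only by factors $N^{-1/18}$ and $N^{1/30}$. Our constants are not optimized, and there is no conflict with the necklaces seen in simulations of short chains.

The proof of Theorem 2 uses only the bound $\Delta\lesssim\E$. As there are at most $6^N$ conformations, the Gibbs probability that $H$ exceeds its minimum by $3TN$ is at most $e^{-N}$. The theorem thus holds, with this probability of failure, at temperatures $T\le\E/N$. We have no proof at fixed $T>0$, where stretching the hairpins costs entropy. A rough estimate replaces $\sqrt Q$ in Eq.~(\ref{heur}) by $T^{1/3}Q^{2/3}$, which would restore the exponent $1/2$ with a threshold $T^{1/4}N^{1/2}$. We also leave open the radius of gyration, which is sensitive to a vanishing fraction of distant monomers, and the precise geometry of the optimal dendrite.

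To summarize, the ground state of a uniformly charged polymer does not follow the Rayleigh instability. Discrete charges on long neutral spacers can leave the globule while the mass stays behind. They do so at $Q\approx N^{4/9}$, and the neutralized globule survives up to $Q\approx N^{8/15}$. Equation~(\ref{main}) gives the resulting energy, within constant factors, over the whole range~(\ref{range}).

\appendix
\section{Filling the Globule}\label{appfill}

Here we construct the cells required in Section~\ref{secdend}. We first form cells of equal volume that assemble into a near cube, then show that the chain can fill them, and finally trim them to put the charges at the tips. Define
\[
g=2\Big\lceil\frac R{2w}\Big\rceil,\qquad X=\Big\lceil\frac R4\Big\rceil,\qquad a=\Big\lceil\frac{P-8h}{8g}\Big\rceil+1 .
\]
Then $R\le gw\le R+2w$. By Eq.~(\ref{scales}), $a\asymp R^2/w\gg R$.

{\it Slab} $t$ consists of the $g$ layers $-(t+1)g\le z<-tg$. Fix $t$, and for $0\le i<w$ consider the tiles $(i',t')$ with $-X\le i'\le i$ and $t'\le t$. Order them row by row, starting from $t'=t$, and within each row by increasing $i'$. Let $G_{i,t}$ consist of the first $(i+1)(a-t)$ of these tiles, and let $G_{-1,t}$ be empty. The number of complete rows in $G_{i,t}$ is the integer part of $(i+1)(a-t)/(X+i+1)$. In going from $i-1$ to $i$ this ratio increases by
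\[
\frac{(a-t)X}{(X+i)(X+i+1)}\gtrsim\frac aR\gg1 .
\]
Hence $G_{i,t}$ contains $G_{i-1,t}$, and has at least two more complete rows. The difference $G_{i,t}\setminus G_{i-1,t}$ consists of a stretch of column $i$ that starts at tile $(i,t)$, the rest of the row left incomplete by $G_{i-1,t}$, one or more complete rows, and the beginning of a further row. It is connected, and has $a-t$ tiles.

Cell $(i,t)$ is the prism over $G_{i,t}\setminus G_{i-1,t}$ in slab $t$, together with a {\it post}, the prism over tile $(i,t)$ in slabs $0,\dots,t-1$. The post avoids the other cells, because the prisms in slab $t'<t$ use only rows up to $t'$. The $q$ cells are thus disjoint. Each is a connected union of aligned $2\times2\times2$ blocks, reaches the layer $z=-1$ at its own tile, and has exactly $8ga$ sites.

To count exposed faces, let $\Omega_t$ be the cross section of slab $t$ without the posts. It equals $G_{i,t}$, where $i$ is the last label in row $t$, and is therefore a rectangle with one incomplete row. Its width is at most $4(X+w)=R+O(w)$. Its length is at most
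\[
\frac{2wa}{X+w}+2\le\frac{Pw^2}{R^2}+O(1)=R+O(R/w)=R+O(w).
\]
The vertical faces of all slabs then number at most $gw\,[4R+O(w)]=4R^2+O(Rw)$.

The number of horizontal faces is $2|\Omega_0|+2\sum_t|\Omega_{t+1}\setminus\Omega_t|$. The set $\Omega_{t+1}$ is contained in the translate of $\Omega_t$ by one row of tiles, and this translate adds to $\Omega_t$ only its first row. Each term of the sum is thus $O(R)$, and the total is at most $2R^2+O(Rw)$.

The posts have a cross section of perimeter $O(w)$ and area $O(w^2)$, which loses one row in each slab. They contribute $O(Rw)$ faces. Altogether the cells have at most $6R^2+O(Rw)$ exposed faces, and diameter $O(R)$.

Any connected union of blocks has a cycle that visits each site once and uses a prescribed edge lying in an exposed face of a block. This is a three-dimensional version of the familiar walk around a spanning tree~\cite{GR}. In one block take the cycle
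\[
000,\ 100,\ 110,\ 010,\ 011,\ 111,\ 101,\ 001,\ 000 .
\]
Assign its first, second, third, fifth, seventh and eighth edges to the faces $z=0$, $x=1$, $y=1$, $z=1$, $y=0$ and $x=0$, respectively. After a symmetry of the cube, the prescribed edge is the one assigned to the exposed face. Copy the pattern to the other blocks by reflections in their faces. For each link in a spanning tree of the blocks, the two edges assigned to the common face are opposite sides of a unit square. Replacing them by the other two sides merges two cycles. No edge is used twice and the prescribed edge is untouched, so a single cycle with the desired property results.

For cell $(i,t)$ we prescribe the edge from $(4i,2t,-1)$ to $(4i+1,2t,-1)$. Removing it, and joining its ends to the two spine sites above, gives the required detour. The same works after the cell has been trimmed to any smaller positive multiple of 8 sites, provided that we trim by deleting leaves of a spanning tree rooted at the block with this edge.

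It remains to choose the volumes $V_k$ of the trimmed cells. Let $\tau_k$ be the position along the chain of the $k$th tip. Counting the monomers between successive tips,
\[
\tau_k-\tau_{k-1}=V_k+8h+\mu_k .
\]
Here $\mu_k$ counts the spine and the top of the previous hairpin. It lies between $6$ and $9$, except that it is larger by $4w$ when $k$ starts a new row of labels.

We take $V_1=8ga$, and start the unit at monomer $c_1-8ga-4h-2$, so that $\tau_1=c_1$. We then choose each subsequent $V_k$ as the multiple of 8 for which $0\le\tau_k-c_k\le7$. Since $|c_k-c_{k-1}-P|<1$,
\[
P-8h-\mu_k-8\le V_k\le P-8h+2 .
\]
On the other hand $P-8h+8g\le8ga\le P-8h+16g$. Thus $0<V_k\le8ga$, and the total number of sites trimmed is $O(qg+w^2)=O(Rw)$. Each of them changes the surface by at most 6, which preserves the bound $6R^2+O(Rw)$. Finally, $\alpha=4h+O(g)$ and $\beta=4h+O(1)$ both lie between $1$ and $5L$, because $g\ll L$. As $5L<P-1$, the unit carries exactly the $q$ intended charges.

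\section{Charges Tied to Dense Regions}\label{apptied}

To prove Eq.~(\ref{key}), let $F$ be the union of the $n_F$ given cubes. Associate with charge $k$ the run $c_{k-1}+1,\dots,c_k$, and call the charge {\it tied} if this run meets $F$. The runs partition the chain and have at most $2P$ monomers each, so at least $\eta Q/2$ charges are tied.

For a cube $B$ of the tiling, let $B^*$ be the concentric cube of side $3\ell$, and let $\sigma_B$ be the number of exposed faces interior to $B^*$. Then $\sum_B\sigma_B\le27W$. Set
\[
\sigma_0=\frac{\eta Q\ell^2}{3000\,W}\le\ell^2 .
\]
Call $B$ {\it heavy} if $B^*$ meets $F$, if $B^*$ is more than half occupied, or if $\sigma_B>\sigma_0$. Otherwise call it {\it light}. The number of heavy cubes satisfies
\begin{equation}\label{nh}
n_h\le27n_F+\frac{2N}{\ell^3}+\frac{27W}{\sigma_0}.
\end{equation}

Let $B$ be light. By Eq.~(\ref{iso}), $B^*$ holds at most $\sigma_B^{3/2}\le\ell^3$ monomers. Consider the $\ell$ square sections of $B^*$ that are parallel to one face of $B$ and lie beyond it. At most $2\ell/9$ of them are more than half occupied, and fewer than $\ell/2$ have more than $2\sigma_B/\ell$ exposed faces between their own sites. Some section has neither property. By Eq.~(\ref{iso}) with $D=2$, it holds at most $4\sigma_B^2/\ell^2$ monomers.

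Choose such a section for each of the six faces. The sites strictly between them form a box $B'$, with $B\subset B'\subset B^*$, which at most $24\sigma_B^2/\ell^2$ bonds of the chain leave. The run of a tied charge in $B$ must reach $F$, which lies outside $B^*$. It therefore contains one of these bonds, and different runs contain different bonds. The number of tied charges in all the light cubes is thus at most
\[
\frac{24\sigma_0}{\ell^2}\sum_B\sigma_B\le\frac{648}{3000}\,\eta Q<\frac{\eta Q}4 .
\]

It follows that the heavy cubes hold at least $\eta Q/4$ charges. If cube $B$ holds $q_B$ of them, then $\sum_Bq_B(q_B-1)\le2\sqrt3\,\ell U$. By the Cauchy--Schwarz inequality,
\[
\frac{(\eta Q/4)^2}{n_h}\le\sum_{B\ {\rm heavy}}q_B^2\le2\sqrt3\,\ell U+Q\le5W\ell .
\]
Inserting Eq.~(\ref{nh}) gives Eq.~(\ref{key}).

\begin{thebibliography}{99}
\bibitem{Ray} Lord Rayleigh, Phil. Mag. {\bf 14}, 184 (1882).
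\bibitem{KK} Y. Kantor and M. Kardar, {\it Instabilities of charged polyampholytes}, Phys. Rev. E {\bf 51}, 1299 (1995), cond-mat/9409003; Europhys. Lett. {\bf 27}, 643 (1994).
\bibitem{DRO} A. V. Dobrynin, M. Rubinstein and S. P. Obukhov, Macromolecules {\bf 29}, 2974 (1996).
\bibitem{Mig} G. Migliorini, N. Lee, V. Rostiashvili and T. A. Vilgis, Eur. Phys. J. E {\bf 6}, 259 (2001).
\bibitem{LH} H. J. Limbach and C. Holm, cond-mat/0105228.
\bibitem{DR} A. V. Dobrynin and M. Rubinstein, Prog. Polym. Sci. {\bf 30}, 1049 (2005).
\bibitem{WK} S. Wolfling and Y. Kantor, Phys. Rev. E {\bf 57}, 5719 (1998).
\bibitem{Wu} Y. Wu, A. M. Rumyantsev and J. J. de Pablo, Macromolecules (2025), doi:10.1021/acs.macromol.5c01483.
\bibitem{KM} H. Kn\"upfer and C. B. Muratov, Comm. Pure Appl. Math. {\bf 67}, 1974 (2014).
\bibitem{CG} O. Chodosh and M. Gianocca, {\it No compromise in the liquid drop model}, arXiv:2608.11517.
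\bibitem{LM} S. Li and C. Mueller, {\it On a remark of de Gennes concerning three-dimensional polyelectrolytes}, arXiv:2604.08389.
\bibitem{GNR} M. Goldman, M. Novaga and B. Ruffini, Arch. Ration. Mech. Anal. {\bf 217}, 1 (2015).
\bibitem{Xia} Q. Xia, Commun. Contemp. Math. {\bf 5}, 251 (2003); M. Bernot, V. Caselles and J.-M. Morel, {\it Optimal Transportation Networks} (Springer, Berlin, 2009).
\bibitem{DGR} G. De Philippis, M. Goldman and B. Ruffini, arXiv:2304.12715.
\bibitem{BL} B. Bollob\'as and I. Leader, {\it Edge-isoperimetric inequalities in the grid}, Combinatorica {\bf 11}, 299 (1991).
\bibitem{GR} Y. Gabriely and E. Rimon, Ann. Math. Artif. Intell. {\bf 31}, 77 (2001).
\end{thebibliography}
\end{document}
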